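# Nonlinear Transverse Spin Diffusion in a Dilute Spin-Polarized Fermi Gas down to Zero Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transverse spin diffusion coefficient of a dilute polarized Fermi gas is known from the linearized Boltzmann equation, under a hydrodynamic condition that fails as $T\to0$. We remove both restrictions for the spin helix formed in spin-echo experiments. Starting from the nonlinear $s$-wave kinetic equation, we prove that a long-wavelength helix of any tipping angle decays with the diffusion coefficient of the Fermi distribution that has the initial energy and the current magnetization. The error vanishes uniformly in the initial temperature, $T=0$ included. At small angles this establishes the validity of the linear theory down to zero temperature. At small polarization we integrate the nonlinear law in closed form. For a gas prepared at $T=0$ and tipped by $\theta_0$, the damping grows during the decay by a factor $1+3\tan^2\theta_0$.

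## I. Introduction

In a polarized Fermi system the spin current precesses about the molecular field [1]. Transverse spin transport is therefore governed by a complex coefficient $\mathcal D=D_\perp/(1-i\xi)$, where $\xi$ is the spin-rotation parameter. Meyerovich [2] and Jeon and Mullin [3] found that $D_\perp$ stays finite as $T\to0$, because the states between the two Fermi surfaces remain available for scattering. For the dilute degenerate $s$-wave gas, Golosov and Ruckenstein [4] obtained $\mathcal D(T,H)$ exactly. They identified a field-dominated, an intermediate and an isotropic regime.

Their solution has two restrictions. The kinetic equation is linearized about a fixed Fermi distribution, and the wave number must satisfy $D_\parallel q^2\tau_\parallel\ll1$. Both $D_\parallel$ and the longitudinal relaxation time $\tau_\parallel$ grow as $T^{-2}$, so this condition fails at any fixed $q$ as $T\to0$. Reference [4] leaves open whether linearization is legitimate there, an issue raised in connection with Fomin's criticism [5]. The difficulty is that a decaying magnetization releases energy, and at $T=0$ there is no finite $\tau_\parallel$ to guarantee that this energy thermalizes.

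In this paper we settle the question for a spin helix, within the kinetic equation. Let the magnetization $M_0$ be tipped by an arbitrary angle $\theta_0$ and wound into a helix of small wave number $q(t)$. We prove that its transverse amplitude obeys

$$\frac{d\ln M_\perp}{dt}=-q^2\,\mathrm{Re}\,\mathcal D(M),\qquad M^2=M_0^2\cos^2\theta_0+M_\perp^2 . \tag{1}$$

Here $\mathcal D(M)$ is the linear coefficient of the equilibrium state with magnetization $M$ and the *initial energy*. No relation between $q$ and the initial temperature $T_0$ is needed. The linear theory of Ref. [4] is the limit $\theta_0\to0$. At finite angles the predictions differ qualitatively. For example, at small polarization, $T_0=0$ and $\theta_0=90^\circ$,

$$\frac{M_\perp^2}{M_0^2}=\frac{3-e^{4D_0b}}{2},\qquad D_0=\frac{2\pi}{27m},\qquad b=\int_0^t q^2\,dt' , \tag{2}$$

as long as $|\xi|\gg1$. Keeping the temperature at zero would give $e^{-2D_0b}$ instead.

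Nonlinear echo formulas have long been derived from Leggett's macroscopic equations, in which the relaxation time is an input [1,6]. Mineev [7] extended the linear theory to weakly polarized Fermi liquids. He argued that it needs no hydrodynamic condition and applies to echoes in a locally rotated frame, while noting that large deviations couple to the longitudinal distribution. Heating by demagnetization is also known: Ragan, Grunwald and Glenz [8] computed the final temperature, and the effect is considered in the experiments of Refs. [9,10]. What we add is a derivation of the time-dependent law from the coupled nonlinear equations, with an error bound uniform down to $T_0=0$, and its closed-form solution.

We take the kinetic equation as given. It contains the leading-order molecular field and the full collision integral. The molecular-field force and the second-order (principal-value) spin rotation are omitted, since they are corrections of relative order $ap_F$, with $a$ the scattering length. All momenta are restricted to a ball $p<\Lambda$, as the $s$-wave approximation requires in any case.

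Section II states and proves the decay law, and Section III solves it at small polarization. Section IV discusses experiments. Properties of the collision integral are derived in Appendix A, and the approach to local equilibrium in Appendix B. We set $\hbar=k_B=1$ and measure the field $H$ by its Zeeman splitting.

## II. Decay of a Spin Helix at Arbitrary Temperature and Tipping Angle

Let $W(\mathbf p)=n+\mathbf s\cdot\boldsymbol\sigma$ be the spin density matrix, with $0\le W\le1$, and let $\bar W=1-W$. We write $\int_p$ for $\int d^3p/(2\pi)^3$ over the ball, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the corresponding norms. The density, energy and magnetization are

$$N=2\int_p n,\qquad E=2\int_p\epsilon_p n,\qquad \mathbf M=\int_p\mathbf s,\qquad \epsilon_p=\frac{p^2}{2m}.$$

With $U=4\pi a/m$, the kinetic equation [3,11] in the Larmor frame is

$$\partial_tW+\frac{\mathbf p}{m}\cdot\nabla W-iU[\mathbf M\cdot\boldsymbol\sigma,W]=I[W],\tag{3}$$

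$$I[W]_1=\frac12\int d\mu\,\big\{\bar W_1,\;W_3\,\mathrm{tr}(\bar W_2W_4)-W_3\bar W_2W_4\big\}-(W\leftrightarrow\bar W).\tag{4}$$

Here $\int d\mu=2\pi U^2\int_{p_2}\int_{p_3}\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)$, and $\mathbf p_4=\mathbf p_1+\mathbf p_2-\mathbf p_3$ must also lie in the ball.

Introduce the singlet occupations of a pair of particles and of a pair of holes,

$$P_{34}=n_3n_4-\mathbf s_3\cdot\mathbf s_4,\qquad Q_{34}=(1-n_3)(1-n_4)-\mathbf s_3\cdot\mathbf s_4 .$$

Both are nonnegative, because $|\mathbf s|\le\min(n,1-n)$. Appendix A shows that the spin part of $I$ is exactly $-\mathcal L\mathbf s$, where

$$(\mathcal LF)(\mathbf p)=F(\mathbf p)\int_{p'}A(\mathbf p,\mathbf p')-\int_{p'}A(\mathbf p',\mathbf p)F(\mathbf p'),\tag{5}$$

$$A(\mathbf p_1,\mathbf p_2)=2\pi U^2\int_{p_3}\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\big[(1-n_2)P_{34}+n_2Q_{34}\big]\ge0 .\tag{6}$$

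In equilibrium, $A$ is the relaxation kernel of Ref. [4]. The property we exploit is that, however far the gas is from equilibrium, every spin component obeys the same master equation with nonnegative rates.

The initial state is a Fermi distribution with temperature $T_0$ and magnetization $M_0$, tipped by $\theta_0$ from $\hat z$. A gradient $G$ of the Larmor frequency along $x$ winds it into a helix. In the helix $n$ is uniform, and $\mathbf s(x)$ is $\mathbf s(0)$ rotated about $\hat z$ by $qx$, with $\dot q=G$. A refocusing pulse is equivalent to reversing $G$. The helical form is preserved exactly, and at $x=0$

$$\dot n=\tfrac12\mathrm{tr}\,I[W],\qquad \dot{\mathbf s}=-(qv\,\hat z+2U\mathbf M)\times\mathbf s-\mathcal L\mathbf s,\qquad v=p_x/m .\tag{7}$$

These equations conserve $N$, $E$, $M_z$ and the total momentum. They give $\dot{\mathbf M}=-q\,\hat z\times\mathbf J$, where $\mathbf J=\int_pv\,\mathbf s$. Neither rotations nor the master equation can increase $\int_p|\mathbf s|$, so $M\le\int_p|\mathbf s|\le M_0$.

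Let $W_{\rm eq}$ be the Fermi distribution at rest with the same $N$, $E$ and $\mathbf M$ as $W$. It has a temperature $T(M)$, a chemical potential difference $H(M)$, and $s_{\rm eq}=(n^\uparrow-n^\downarrow)/2$. Its linear transverse coefficient is

$$\mathcal D(M)=\frac1M\int_p v\,(\mathcal L_{\rm eq}-i\Omega)^{-1}v\,s_{\rm eq},\qquad\Omega=2UM .\tag{8}$$

This is the quantity $D_\perp/(1-i\xi)$ evaluated in Ref. [4]. We take $\Lambda$ above the Fermi momenta, and large enough that $T(M)$ is finite and nonnegative.

**Theorem.** *Fix $a\neq0$, $N$, $\Lambda$, magnetizations $0<M_1<M_0<N/2$, a temperature $T_1$, and a Lipschitz function $\kappa$ on $[0,t_1]$. Let $q(t)=\varepsilon\kappa(\varepsilon^2t)$. There are constants $C,\gamma>0$ and a function $r(\varepsilon)\to0$ such that, for small $\varepsilon$, the solution of (7) satisfies*

$$\left|\frac{d\ln M_\perp}{dt}+q^2\,\mathrm{Re}\,\mathcal D(M)\right|\le\varepsilon^2\big[r(\varepsilon)+Ce^{-\gamma t}\big].\tag{9}$$

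*This holds for all $0\le T_0\le T_1$, all $0<\theta_0<\pi$, and all $t\le t_1/\varepsilon^2$ before $M$ first falls to $M_1$.*

Below, $C$ and $c$ denote positive constants independent of $\varepsilon$, $T_0$ and $\theta_0$. Up to spin rotations, the equilibria with $T_0\le T_1$ and $M_1\le M\le M_0$ form a compact family, continuous in $\|\cdot\|_2$. Define the entropy and the entropy deficit by

$$S=-\int_p\mathrm{tr}\,(W\ln W+\bar W\ln\bar W),\qquad \Delta=S[W_{\rm eq}]-S[W].$$

We need four facts. The first three are proved in Appendix A and the last in Appendix B.

**(a)** As an operator on $L^1$, $\|\mathcal L[W]-\mathcal L[W']\|\le C\|W-W'\|_2$. Also $\|I[W]-I[W']\|_2\le C\|W-W'\|_2$.

**(b)** $S(t)-S(t')\ge c\int_{t'}^t\|I[W]\|_2^2\,dt''$, and $\Delta\ge c\|W-W_{\rm eq}\|_2^2$.

**(c)** There are $\gamma,\delta_0>0$ such that, while $\Delta\le\delta_0$, every complex solution of $\dot F=-\mathcal LF$ with $\int_pF=0$ obeys $\|F(t)\|_1\le e^{-\gamma(t-t')}\|F(t')\|_1$.

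**(d)** Consider a sequence of states with zero momentum whose $N,E,M$ belong to the compact family. Suppose that $\|I[W]\|_2\to0$, that the part of $\mathbf s$ perpendicular to $\mathbf M$ tends to zero in $L^1$, and that $S$ stays above a positive constant. Then $\Delta\to0$.

*The transverse distribution.* Let $\hat e=\mathbf M/M$ make an angle $\theta$ with $\hat z$. Complete it to a right-handed frame and put $\mathbf u=\hat e_1-i\hat e_2$, transported according to $\dot{\mathbf u}=-(\mathbf u\cdot\dot{\hat e})\hat e$. Define

$$w=\mathbf u\cdot(\hat z\times\hat e),\qquad \Psi=\frac{\mathbf u\cdot\mathbf s}{w},\qquad s_\parallel=\hat e\cdot\mathbf s,\qquad j=\frac1M\int_pv\Psi,\qquad\bar v=\frac1M\int_pv\,s_\parallel .$$

Then $|w|=\sin\theta$, $\int_p\Psi=0$, and $\Psi(0)=0$. For any vector $\mathbf V$,

$$\mathbf u\cdot(\hat z\times\mathbf V)=w\,(\hat e\cdot\mathbf V)-i\cos\theta\,(\mathbf u\cdot\mathbf V).$$

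Applied to $\mathbf J$ and to $\dot{\hat e}$, this identity gives

$$\mathbf u\cdot\dot{\hat e}=-qw\,(\bar v-ij\cos\theta),\qquad \dot w=-i\cos\theta\;\mathbf u\cdot\dot{\hat e}.$$

Projecting (7) on $\mathbf u$ then yields the exact equation

$$\dot\Psi=(i\Omega-\mathcal L)\Psi-q(v-\bar v)s_\parallel+R,\qquad R=iq\cos\theta\,\big[(v-\bar v)\Psi-js_\parallel+ij\cos\theta\,\Psi\big].\tag{10}$$

Similarly $\dot M=qM\sin^2\theta\,\mathrm{Re}\,j$. Since $M_z$ is constant,

$$\frac{d\ln M_\perp}{dt}=q\,\mathrm{Re}\,j .\tag{11}$$

Both source terms in (10) have zero integral. While $\Delta\le\delta_0$, fact (c) therefore gives

$$\|\Psi(t)\|_1\le C\varepsilon\int_0^te^{-\gamma(t-t')}\big(1+\|\Psi\|_1+\|\Psi\|_1^2\big)\,dt' .$$

For small $\varepsilon$ the norm cannot reach 1, and hence

$$\|\Psi\|_1\le C\varepsilon .\tag{12}$$

*Local equilibrium.* We next show that $\sup_t\Delta\to0$ as $\varepsilon\to0$, uniformly in $T_0$ and $\theta_0$.

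The first ingredient is that demagnetization must produce entropy. From (7),

$$\frac{d}{dt}\big(UM^2+qJ_z\big)=\dot qJ_z-q\int_pv\,\mathcal Ls_z ,$$

because the precession terms cancel. Integrate in time, and use the Cauchy–Schwarz inequality, fact (b) and $\varepsilon^2t\le t_1$. The result is

$$|U|\,(M_0^2-M^2)\le C\varepsilon+C\sqrt{S(t)-S(0)} .\tag{13}$$

Now suppose that, for some $0<\delta\le\delta_0$ and a sequence $\varepsilon\to0$, the deficit reaches $\delta$. The values of $T_0$ and $\theta_0$ may vary along the sequence. Let $t''$ be the first time at which $\Delta=\delta$, and $t'$ the last earlier time at which $\Delta=\delta/2$. The interval $[t',t'']$ has the following properties.

1. *The entropy is bounded below on it.* Since $S$ never decreases and $\Delta(0)=0$, the equilibrium entropy exceeds its initial value by at least $\delta/2$. By uniform continuity, $M_0-M$ is bounded below. Then (13) bounds $S$ below.
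2. *Its length diverges.* Across it the equilibrium entropy rises by at least $\delta/2$, so $M$ changes by a fixed amount, while $|\dot M|\le C\varepsilon$.
3. *It contains times at which $\|I[W]\|_2\to0$.* This follows from property 2 and fact (b), because $S$ is bounded.

At those times (12) also holds. Fact (d) then gives $\Delta\to0$, contradicting $\Delta\ge\delta/2$. This proves the claim. In particular, (c) and (12) hold throughout the evolution.

*The constitutive relation.* Fix $t$ and put $\Psi_*=-q(\mathcal L_{\rm eq}-i\Omega)^{-1}vs_{\rm eq}$, with all quantities taken at time $t$. By (c), $\|\Psi_*\|_1\le C\varepsilon$. For $t'\le t$, the difference $Y(t')=\Psi(t')-\Psi_*$ obeys

$$\dot Y=(i\Omega-\mathcal L)Y+Z .$$

The source $Z$ collects $R$ and the differences between the coefficients at $t'$ and their equilibrium values at $t$. It has zero integral. By (a), (b) and (12),

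$$\|Z(t')\|_1\le C\varepsilon\Big[\varepsilon+\sqrt{\Delta(t')}+\omega\big(\varepsilon(t-t')\big)\Big].$$

Here $\omega$ is a bounded modulus of continuity accounting for the drift of $q/\varepsilon$ and of the equilibrium state. We have also used that $\bar v$ vanishes in equilibrium.

Fact (c) now gives $\|Y(t)\|_1\le C\varepsilon[o(1)+e^{-\gamma t}]$, uniformly in $T_0$, $\theta_0$ and $t$. Since $M^{-1}\int_pv\Psi_*=-q\mathcal D$, substitution into (11) proves (9). ∎

The validity of the linear theory follows. For small $\theta_0$, $M$ remains between $M_0\cos\theta_0$ and $M_0$. By (a) and (c), $\mathcal D$ is uniformly continuous on the compact family. Integrating (9) therefore gives

$$\ln\frac{M_\perp(t)}{M_\perp(0)}=-\,b\,\mathrm{Re}\,\mathcal D(M_0)+o(1)\tag{14}$$

as $\varepsilon$ and $\theta_0$ tend to zero in any manner, uniformly for $0\le T_0\le T_1$. The condition $D_\parallel q^2\tau_\parallel\ll1$ is thus unnecessary. Nor does the released energy have to be small compared with the initial thermal energy.

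## III. Nonlinear Spin Diffusion at Small Polarizations

We now evaluate (1) to leading order for $H,T\ll\epsilon_F$ and $\Lambda\gg p_F$, the long-wavelength limit having been taken first. With $\rho=mp_F/2\pi^2$, the Sommerfeld expansion at fixed density gives

$$M=\frac{\rho H}{2},\qquad E={\rm const}+\rho\left(\frac{\pi^2T^2}{3}+\frac{H^2}{4}\right).$$

Let $H_0$ be the initial field and $T_a=H_0/2\pi$ the anisotropy temperature. Conservation of energy, as in Ref. [8], then reads

$$T^2=T_0^2+3T_a^2\left(1-\frac{M^2}{M_0^2}\right).\tag{15}$$

*High-field behaviour, $|\xi|\gg1$.* In this regime Ref. [4] gives $D_\perp=v_F^2\tau_D/3$ and $\xi=\Omega\tau_D$, with

$$\frac1{\tau_D}=\frac{8ma^2}{9\pi}\,(H^2+4\pi^2T^2),\qquad\Omega=\frac{2ap_FH}{\pi}.$$

The scattering length cancels from the damping:

$$\mathrm{Re}\,\mathcal D=\frac{v_F^2}{3\Omega^2\tau_D}=D_0\left(1+\frac{4\pi^2T^2}{H^2}\right),\qquad D_0=\frac{2\pi}{27m}.\tag{16}$$

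Put $y=M_\perp^2/M_0^2$ and $\Theta=3+T_0^2/T_a^2$. Equations (1), (15) and (16) combine to

$$\frac{dy}{db}=-2D_0\,y\,\frac{\Theta-2\cos^2\theta_0-2y}{\cos^2\theta_0+y},\qquad y(0)=\sin^2\theta_0 .\tag{17}$$

Separating variables gives the decay law for any angle and any ratio $T_0/T_a$:

$$\boxed{\;\cos^2\theta_0\,\ln\frac{\sin^2\theta_0}{y}+\frac\Theta2\,\ln\frac{\Theta-2\cos^2\theta_0-2y}{\Theta-2}=2\,(\Theta-2\cos^2\theta_0)\,D_0\,b\;}\tag{18}$$

For an echo observed at time $t_e$, one has $b=G^2t_e^3/12$.

The effective damping coefficient $D_{\rm eff}=-d\ln M_\perp/db$ increases monotonically. It starts at the linear value $D_0(1+T_0^2/T_a^2)$. For $\theta_0\ne90^\circ$ it tends to

$$D_{\rm eff}(\infty)=D_0\,\frac{1+2\sin^2\theta_0+T_0^2/T_a^2}{\cos^2\theta_0}.\tag{19}$$

At $T_0=0$ this equals $D_0(1+3\tan^2\theta_0)$. Setting $T=0$ in (16) throughout would instead give $D_0$ at every angle.

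For $T_0=0$ and $\theta_0=90^\circ$, Eq. (18) reduces to (2). The signal then collapses at $b=\ln3/(4D_0)$. An isothermal decay would still retain $3^{-1/4}\approx76\%$ of its amplitude at that point.

*Crossover and low-field behaviour.* The collapse is rounded off when spin rotation ceases to dominate. With $x=M/M_0$ and $\xi_0$ the initial value of $\xi$, the formulas above give

$$\xi=\xi_0\,\frac{x\,(\Theta-2)}{\Theta-2x^2}.$$

For $T_0=0$, Eq. (2) therefore holds down to $x\sim3/|\xi_0|$. By then $H\ll T$, and (15) shows that the temperature has saturated at $\sqrt3\,T_a$.

Equation (1) remains valid beyond this point, since $M_1$ in the theorem is arbitrary. The coefficient $\mathcal D$ is now given by the low-field solution of Ref. [4], in which $D_\perp$ rises from $0.890D_\parallel$ to $D_\parallel$ as $|\xi|$ passes through unity. The decay ends as an exponential in $b$ with coefficient $D_\parallel(\sqrt3\,T_a)$. A single $90^\circ$ decay started at zero temperature thus passes through all three regimes of the linear theory.

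## IV. Discussion of Experimental Results

Ragan *et al.* [8] warned that heating can imitate zero-temperature attenuation, and Akimoto *et al.* [9] estimated this effect in analyzing their echoes. For the dilute gas, Eq. (19) separates the two contributions. The term 1 in its numerator is the intrinsic attenuation, which survives as $\theta_0\to0$.

Suppose the late-time damping is fitted to a constant times $T_0^2+T_{\rm app}^2$. Then

$$T_{\rm app}=T_a\sqrt{1+2\sin^2\theta_0},$$

so this fit overestimates the anisotropy temperature by a factor of less than $\sqrt3$. The initial slope of the decay gives $T_a$ without bias. At $T_0=0$, the late-time damping exceeds the initial one by about 9% for $\theta_0=10^\circ$ and by a factor of 4 for $\theta_0=45^\circ$.

These numbers apply to a weakly interacting, weakly polarized gas. Liquid $^3$He, concentrated mixtures and the trapped unitary gas of Ref. [10] lie outside that domain, and we attempt no fit to their data.

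The theorem also has limits. It concerns the amplitude of the helix and not its phase, and it gives no rate for $r(\varepsilon)$. It does not derive the kinetic equation from the Hamiltonian, so it does not address that part of Fomin's criticism [5]. Finally, it describes an exactly helical state. At large $|\xi|$ and large angles, instabilities of the kind found by Castaing [12] may break the helical symmetry, and this would have to be checked in a test of Eq. (2).

## Appendix A: On the Dynamics of Spin in Collisions

*Form of the collision integral.* For a $2\times2$ matrix put $W^\star=\mathrm{tr}\,W-W$. Then $WW^\star=\det W$ and $(BW)^\star=W^\star B^\star$, so that

$$W\,\mathrm{tr}(BW)-WBW=(\det W)\,B^\star .$$

Polarize this quadratic identity in $W$ and use the symmetry of $d\mu$ under $3\leftrightarrow4$. Equation (4) becomes

$$I_1=\frac12\int d\mu\,\big[P_{34}\{\bar W_1,\bar W_2^\star\}-Q_{34}\{W_1,W_2^\star\}\big].\tag{A1}$$

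Inserting $\frac12\{W_1,W_2^\star\}=P_{12}+(n_2\mathbf s_1-n_1\mathbf s_2)\cdot\boldsymbol\sigma$ and its counterpart for holes gives (5) and (6).

The right side of (7) is locally Lipschitz on bounded functions. Moreover, (A1) is a sum of anticommutators of $\bar W_1$ and $-W_1$ with nonnegative matrices. The flow therefore preserves $0\le W\le1$, and the solution is unique and global. The lattice analogue is treated in Ref. [13].

*Proof of (a).* Put $\mathbf k=\mathbf p_3-\mathbf p_1$ and $\mathbf l=\mathbf p_4-\mathbf p_1$, so that $d\mu\propto\delta(\mathbf k\cdot\mathbf l)\,d^3k\,d^3l$. At fixed $\mathbf p_1$, the marginal densities of $d\mu$ in $\mathbf p_2$, $\mathbf p_3$ and $\mathbf p_4$ are bounded by $C$, $C/k$ and $C/l$. Each bound is square integrable on the ball. Hence, uniformly in $\mathbf p_1$,

$$\int d\mu\,|F(\mathbf p_i)|\le C\|F\|_2,\qquad i=2,3,4 .\tag{A2}$$

Changing one factor at a time in (6) and (A1) proves (a).

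Translations are continuous in $L^2$. Thus (A2) also shows that $\mathbf p\mapsto A(\mathbf p,\cdot)$ is continuous into $L^1$, and that integrals such as $\int d\mu\,F_2F'_3F''_4$ of bounded functions are continuous in $\mathbf p_1$.

*Proof of (b).* We follow the $H$-theorem of Ref. [11]. Expand $W_i=\sum\lambda_i\Pi_i$ in rank-one eigenprojectors, and put $\bar\lambda=1-\lambda$ and

$$\pi_{12}=\tfrac12\mathrm{tr}\,\Pi_1\Pi_2^\star\ge0,\qquad X_+=\bar\lambda_1\bar\lambda_2\lambda_3\lambda_4,\qquad X_-=\lambda_1\lambda_2\bar\lambda_3\bar\lambda_4 .$$

Rotations do not change the entropy. Equation (A1) and symmetrization give

$$I_1=\frac12\int d\mu\sum\pi_{34}(X_+-X_-)\{\Pi_1,\Pi_2^\star\},\qquad \dot S=\frac12\int_{p_1}\!\int d\mu\sum\pi_{12}\pi_{34}(X_+-X_-)\ln\frac{X_+}{X_-}.$$

We have $\|\Pi_1\Pi_2^\star\|^2=2\pi_{12}$. Since $X_\pm\le1$, we also have $(X_+-X_-)\ln(X_+/X_-)\ge(X_+-X_-)^2$. The Cauchy–Schwarz inequality now yields $\dot S\ge c\|I\|_2^2$. Initial data with eigenvalues 0 or 1 are covered by approximating them from within $(0,1)$ and passing to the limit in the integrated inequality.

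For the second inequality, expand $S$ about $W_{\rm eq}$. The linear term vanishes because $W$ and $W_{\rm eq}$ have the same $N$, $E$ and $\mathbf M$. The function $-\lambda\ln\lambda-\bar\lambda\ln\bar\lambda$ has second derivative at most $-4$, so

$$\Delta\ge2\int_p\mathrm{tr}\,(W-W_{\rm eq})^2 .$$

If $W_{\rm eq}$ has zero temperature, it is the only state with its $N$, $E$ and $\mathbf M$, and the inequality is trivial.

*Proof of (c).* Define the overlap of the rates,

$$\Gamma=\inf_{\mathbf p,\mathbf p'}\int_k\min\big[A(\mathbf p,\mathbf k),A(\mathbf p',\mathbf k)\big].$$

For a short time step $h$, the operator $1-h\mathcal L$ is a stochastic kernel whose rows overlap by at least $h\Gamma$. By Dobrushin's inequality [14], it contracts real functions of zero integral by a factor $1-h\Gamma$ in $L^1$. The same holds for complex functions, because $|F|=\frac14\int_0^{2\pi}|\mathrm{Re}\,e^{i\phi}F|\,d\phi$.

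It remains to bound $\Gamma$ below. By (A2), (b) and compactness, it suffices to show that in each equilibrium state any two momenta $\mathbf p,\mathbf p'$ share a set of $\mathbf k$ of positive measure on which both rates are positive. This is clear for $T>0$, where $P_{34},Q_{34}>0$.

At $T=0$, take $\mathbf k$ in the open shell $p_\downarrow<k<p_\uparrow$, not collinear with $\mathbf p$. Then $A(\mathbf p,\mathbf k)$ is proportional to the integral of $P_{34}+Q_{34}$ over the final states. This integrand is positive whenever exactly one final momentum lies in the shell.

If $\mathbf p$ is outside the closed shell, final pairs near $(\mathbf p,\mathbf k)$ have this property.

If $\mathbf p$ is in the closed shell, let $\vartheta$ be its angle with $\mathbf k$. The energy $\epsilon_3$ ranges over the interval with end points

$$\tfrac12(\epsilon_p+\epsilon_k)\pm\Big[\tfrac14(\epsilon_p-\epsilon_k)^2+\epsilon_p\epsilon_k\sin^2\vartheta\Big]^{1/2}.$$

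For $k$ close enough to $p_\uparrow$, this interval extends beyond the shell. As $\epsilon_3$ rises from the centre of the interval, one final momentum leaves the shell before the other. The only exception is $\epsilon_p+\epsilon_k=(p_\uparrow^2+p_\downarrow^2)/2m$.

An open set of $\mathbf k$ meets these conditions for $\mathbf p$ and $\mathbf p'$ simultaneously. Hence $\Gamma>0$, which proves (c).

## Appendix B: Derivation of Local Equilibrium

Here we prove (d). The strategy, weak compactness followed by a classification of stationary states, comes from the theory of the one-component Fermi–Dirac equation [15]. The two-component statement needed here is proved in full.

Rotate $\mathbf M$ to $\hat z$, and let $f^j,g^j$ be the diagonal elements of the $j$th state. The off-diagonal elements may be dropped, by (a) and the $L^2$ continuity of $S$. The collision integral for $f$ is then

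$$I_f=K\bar f-Lf=K-\nu f,\qquad K=\int d\mu\,\bar g_2f_3g_4,\qquad L=\int d\mu\,g_2\bar f_3\bar g_4,$$

$$\nu=K+L=\int d\mu\,(f_3g_4+g_2-g_2f_3-g_2g_4).$$

The integral for $g$ follows by exchanging $f$ and $g$. Pass to a subsequence along which $f^j\rightharpoonup f$ and $g^j\rightharpoonup g$ weakly. It suffices to prove (d) along such a subsequence.

**1. Two properties of the collision measure.** For bounded real functions define

$$\mathcal B(h_1,h_2,h_3,h_4)=\int_{p_1}\int d\mu\,\prod_{i=1}^4h_i(\mathbf p_i).$$

Let $h_1\circ h_2$ be the density of $h_1(\mathbf p_1)h_2(\mathbf p_2)$ with respect to total momentum and total energy. It is bounded and compactly supported, and $\mathcal B$ is a positive multiple of $\int(h_1\circ h_2)(h_3\circ h_4)$. In particular,

$$\mathcal B(h_1,h_2,h_1,h_2)\ge0 .\tag{B1}$$

Put $\hat h(\mathbf r,t)=\int_ph\,e^{i\mathbf p\cdot\mathbf r-i\epsilon_pt}$. Plancherel's theorem gives

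$$\|\hat h\|_{L^4}\le C\sup|h|,\qquad \mathcal B\propto\int d^3r\,dt\;\hat h_1\hat h_2\hat h_3^*\hat h_4^* .$$

Consider uniformly bounded arguments, of which one is fixed and another tends weakly to zero. By Hölder's inequality, the fixed argument confines the integral to a bounded region, up to an arbitrarily small error. In that region the transform of the weakly null argument tends to zero pointwise and boundedly. Therefore

$$\mathcal B\to0\quad\text{if one argument is fixed and another is weakly null.}\tag{B2}$$

**2. Passing to the limit.** Multiply $K-\nu f$ by a fixed test function. In the $K$ term the first argument of $\mathcal B$ is fixed, and every term of $\nu$ has a constant argument. By (B2), the weak limit $(f,g)$ is stationary.

Next multiply by $\phi=f^j-f$, and put $\chi=g^j-g$. Expand about $(f,g)$ and apply (B2) to each term with a fixed argument. This leaves

$$\int_p\phi\,I_f[f^j,g^j]=-\int_p\nu\,\phi^2-\mathcal B(\phi,\chi,\phi,\chi)+o(1),$$

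where $\nu$ is evaluated at the limit. The left side tends to zero, so (B1) implies

$$\int_p\nu\,(f^j-f)^2\to0 .\tag{B3}$$

The same holds for $g$.

**3. Detailed balance.** Put $X_+=\bar f_1\bar g_2f_3g_4$ and $X_-=f_1g_2\bar f_3\bar g_4$. Stationarity gives

$$\int d\mu\,X_+=\int d\mu\,X_-=\nu f_1\bar f_1 .$$

Hence $X_\pm=0$ almost everywhere when $f_1$ is 0 or 1, and likewise for the other three momenta.

On the remaining collisions,

$$\ln(X_+/X_-)=\alpha_3+\beta_4-\alpha_1-\beta_2,\qquad \alpha=\ln(f/\bar f),\qquad \beta=\ln(g/\bar g).$$

Each term is integrable against $X_\pm$, because $f\bar f|\alpha|$ and $g\bar g|\beta|$ are bounded. By stationarity, each integrates to zero against $X_+-X_-$. Thus $(X_+-X_-)\ln(X_+/X_-)$ has zero integral, and $X_+=X_-$ almost everywhere.

**4. The limit is nowhere saturated.** The entropy is concave, so the weak limit has positive entropy. Therefore $f\bar f$ or $g\bar g$ is nonzero on a set of positive measure. Suppose it is $g\bar g$; the other case is symmetric. We show that $0<f<1$ almost everywhere.

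Choose a direction $\hat n$ and write $\mathbf p=(\mathbf y,z)$ with $z=\hat n\cdot\mathbf p$. A collision with momentum transfer along $\hat n$ exchanges the $z$ components of the two momenta. Integrating $X_+=X_-$ over the transverse momentum of the second particle gives, for almost all $\hat n,\mathbf y,z,z'$,

$$f(\mathbf y,z)\bar f(\mathbf y,z')\,\Phi(z',z)=f(\mathbf y,z')\bar f(\mathbf y,z)\,\Phi(z,z'),\qquad \Phi(z,z')=\int d^2y'\,g(\mathbf y',z)\bar g(\mathbf y',z').\tag{B4}$$

Extend functions by zero outside the ball, and let $F_h(z)=\int d^2y\,h(\mathbf y,z)$. The inequality $gg'\le(g^2+g'^2)/2$ yields

$$\Phi(z,z')\ge F_g(z)-\tfrac12F_{g^2}(z)-\tfrac12F_{g^2}(z')-\pi|z^2-z'^2| .\tag{B5}$$

The last term accounts for the different radii of the two sections of the ball.

For bounded $h$, the Fourier transform $\tilde h$ is bounded and square integrable, so $\int d^3k\,|\tilde h(\mathbf k)|/k^2$ is finite. By the Fourier slice theorem, $F_h$ is then continuous for almost every $\hat n$. Moreover, at every point $\mathbf p_0$,

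$$\int d\hat n\;F_h(\hat n\cdot\mathbf p_0)=2\pi\int d^3p\,\frac{h(\mathbf p)}{|\mathbf p-\mathbf p_0|}.$$

Take $h=g\bar g$ and any $\mathbf p_0$ inside the ball. Then $F_{g\bar g}(\hat n\cdot\mathbf p_0)>0$ for a set of directions of positive measure. For these directions, (B5) shows that $\Phi>0$ when $z$ and $z'$ are both near $\hat n\cdot\mathbf p_0$.

By (B4), the sets $\{f=0\}$ and $\{f=1\}$ are then invariant near $\mathbf p_0$ under translations along $\hat n$. A set of directions of positive measure contains three independent ones. The indicator functions of the two sets are therefore locally constant, and hence constant on the ball.

Neither set can fill the ball, because each spin state has a positive density below the maximum. Thus $0<f<1$ almost everywhere. Exchanging the roles of the two components gives $0<g<1$ almost everywhere.

**5. Identification of the limit.** The functions $K$ and $L$ are now positive inside the ball, and continuous by Appendix A. Since $f=K/(K+L)$, the function $\alpha$ is continuous, and so is $\beta$. They satisfy $\alpha_1+\beta_2=\alpha_3+\beta_4$ in every collision.

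This is the classical equation for collision invariants. After smoothing, small momentum transfers show that $\nabla\alpha(\mathbf p)-\nabla\beta(\mathbf p')$ is parallel to $\mathbf p-\mathbf p'$. This forces both gradients to equal one constant vector plus one constant multiple of $\mathbf p$.

The limit is therefore a Fermi distribution with a common temperature and drift. It has zero momentum and the limiting values of $N$, $E$ and $M$, so it is the limiting $W_{\rm eq}$. Since $\nu>0$, (B3) shows that the convergence is strong. The entropies then converge, and $\Delta\to0$. ∎
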